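\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dir}{\mathcal{D}}

\title[A short proof of the symmetric log-epiperimetric inequality]{A short proof of the symmetric log-epiperimetric inequality for harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the symmetric log-epiperimetric inequality of Caniato and Parise for harmonic maps with analytic target, including the integrable case. The competitor is given by one explicit formula: a single step of gradient descent in the $W^{1,2}$ metric. We use no flow, no spectral decomposition of the Jacobi operator and no case distinction on the energy excess. Apart from textbook analysis, the only input is \L ojasiewicz's inequality in finite dimensions. The boundary datum need only be close to the harmonic map in $C^1$, rather than in $C^{2,\alpha}$.
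\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$, let $B\subset\R^n$ be the unit ball and let $S=\partial B$. Let $N\subset\R^k$ be a compact real-analytic submanifold without boundary. The nearest-point projection $\pi$ onto $N$ is analytic near $N$, and for $y\in N$ the map $D\pi(y)$ is the orthogonal projection onto $T_yN$. For maps $u$ on $S$ and $v$ on $B$ put
\[
E(u)=\int_S|du|^2,\qquad \Dir(v)=\int_B|dv|^2,\qquad \tilde u(x)=u(x/|x|),
\]
so that $\Dir(\tilde u)=E(u)/(n-2)$. The tension field of $u\in C^1(S,N)$ is the distribution
\[
\tau(u)=\Delta u-D^2\pi(u)(du,du),
\]
where $\Delta$ is the Laplacian of $S$ and the last term is traced over an orthonormal frame. The map $u$ is harmonic if $\tau(u)=0$.

Fix a smooth harmonic map $u_0\colon S\to N$. A \emph{Jacobi field} is a smooth section of $u_0^*TN$ in the kernel of the second variation of $E$ at $u_0$. This kernel is \emph{integrable} if for each Jacobi field $\phi$ there are harmonic maps $u_s\colon S\to N$ with $u_s\to u_0$ in $C^1$ and $(u_s-u_0)/s\to\phi$ in $L^2$ as $s\downarrow0$.\footnote{The definition in \cite[\S4.1]{CP} asks for harmonic maps $u_s=\pi(u_0+v_s)$, where the $v_s$ are sections of $u_0^*TN$ with $v_s\to0$ smoothly and $v_s/s\to\phi$ in $L^2$. It implies ours, since $|u_s-u_0-v_s|\le C|v_s|^2$.}

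\begin{theorem}\label{main}
There are $\varepsilon,\delta,t>0$ and $\gamma\in[0,1)$, depending only on $n$, $N$ and $u_0$, with the following property. If $u\in C^1(S,N)$ and $\|u-u_0\|_{C^1}<\delta$, then the map
\begin{equation}\label{competitor}
\hat u(r\theta)=\pi\bigl(u(\theta)-t(1-r)\,w(\theta)\bigr),\qquad w=-(1-\Delta)^{-1}\tau(u),
\end{equation}
where $0<r\le1$ and $\theta\in S$, belongs to $W^{1,2}(B,N)$, equals $u$ on $S$, and satisfies
\begin{equation}\label{epi}
\Dir(\hat u)\le \Dir(\tilde u)-\varepsilon\,\bigl|\Dir(\tilde u)-\Dir(\tilde u_0)\bigr|^{1+\gamma}.
\end{equation}
If the kernel of the second variation is integrable, one can take $\gamma=0$.
\end{theorem}

\subsection*{Previous results}
Symmetric inequalities of the form \eqref{epi} were introduced by Edelen, Spolaor and Velichkov \cite{EdSV}. For harmonic maps, the existence of a competitor satisfying \eqref{epi} when $\|u-u_0\|_{C^{2,\alpha}}$ is small, with $\gamma=0$ in the integrable case, is the main theorem of Caniato and Parise \cite[Theorem~1.1]{CP}. They give two arguments, and we know of no others.

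The first follows Engelstein, Spolaor and Velichkov \cite{ESV}. It makes a Lyapunov--Schmidt reduction to the kernel of the Jacobi operator and splits the datum into kernel, positive and negative parts. The kernel part follows a stopped gradient flow, and the other two are rescaled. The parameters are chosen according to which part dominates. Decomposition and flow are also used for other problems in \cite{CP2,CT}.

The second \cite[Appendix~B]{CP} follows Colombo, Spolaor and Velichkov \cite{CSV}. It builds the competitor from the harmonic map heat flow and quotes Simon's infinite-dimensional \L ojasiewicz inequality \cite{S1}. As written it covers only $\Dir(\tilde u)\ge\Dir(\tilde u_0)$: otherwise it takes $\hat u=\tilde u$, which does not satisfy \eqref{epi}. It does not discuss the integrable case.

Recently Carducci and Velichkov \cite{CV} derived energy decay in the one-phase problem from a \L ojasiewicz inequality without any competitor. That method concerns solutions of the equation rather than arbitrary boundary data.

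\subsection*{What is new}
The new points are the competitor \eqref{competitor}, the resulting proof, and the weaker hypothesis on $u$. Theorem~\ref{main} follows at once from the two estimates
\[
\Dir(\tilde u)-\Dir(\hat u)\ \ge\ c\,\|w\|_{W^{1,2}}^2\ \ge\ c'\,|E(u)-E(u_0)|^{1+\gamma}.
\]

The first (Proposition~\ref{gain}) is Taylor's formula. The field $w$ is half the $W^{1,2}$ gradient of the energy, and the Hessian is bounded in that norm. So one step of fixed size can replace the flows, whatever the sign of $E(u)-E(u_0)$.

The second (Proposition~\ref{gradient}, and Proposition~\ref{integrable} for $\gamma=0$) is an inequality of \L ojasiewicz--Simon type; see \cite{FM} for versions in other Sobolev norms. We prove it in full. As Simon does \cite{S1,S2}, we compare $u$ with a member of a finite-dimensional analytic family. The argument is short because the family need not consist of $N$-valued maps, and need not be adapted to the Jacobi operator. We simply parametrize it by low spherical harmonics. Jacobi fields appear only in Section~\ref{sec:int}, where they are part of the hypothesis.

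Several other ideas are borrowed. That gradient inequalities lead to epiperimetric inequalities is the principle of \cite{ESV,CSV}. Sobolev gradients are a standard tool in numerical analysis \cite{Ne}. Reduction by a spectral cut-off is classical for semilinear equations; see for instance \cite{AZ}. Lemma~\ref{zeros} adapts the argument of Adams and Simon \cite[Lemma~1]{AS}.

\subsection*{Standard facts used}
Besides expansion in spherical harmonics and the smoothness of solutions of linear elliptic systems with smooth coefficients, we use the following.
\begin{enumerate}
\item[(A)] \emph{\L ojasiewicz's inequality} \cite{Lo}. If $f$ is real-analytic near $0\in\R^m$ and $f(0)=0$, then $|f|^{1+\gamma}\le C|\nabla f|^2$ near $0$, for some $C>0$ and $\gamma\in[0,1)$.
\item[(B)] The operator $G=(1-\Delta)^{-1}$ is compact from $C^0(S)$ to $C^1(S)$. Indeed, for $n<p<\infty$ it is bounded from $L^p$ to $W^{2,p}$, which embeds compactly in $C^1$ \cite[Chapters~7 and~9]{GT}.
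\item[(C)] Let $\Phi$ be an analytic map from an open subset of a Banach space $X$ to $X$. If $D\Phi(x)$ is injective and $I-D\Phi(x)$ is compact, then $\Phi$ has an analytic local inverse taking $\Phi(x)$ to $x$. This is the Fredholm alternative together with the analytic inverse function theorem \cite[Chapter~4]{BT}.
\end{enumerate}

\section{Setting}

Let $X=C^1(S,\R^k)$. Neighbourhoods and analyticity in $X$ refer to the $C^1$ norm. The symbols
\[
\langle h,h'\rangle=\int_S (h\cdot h'+dh\cdot dh'),\qquad \|h\|=\langle h,h\rangle^{1/2}
\]
always denote the $W^{1,2}$ product and norm. Constants depend only on $n$, $N$ and $u_0$.

On a small open ball $U\subset X$ centred at $u_0$, define
\[
F(v)=E(\pi(v))-E(u_0),\qquad A(v)=v-D^2\pi(v)(dv,dv),\qquad W(v)=v-GA(v).
\]
The maps $F\colon U\to\R$, $A\colon U\to C^0$ and $W,\pi\colon U\to X$ are analytic. Indeed, $\pi$ extends holomorphically to a neighbourhood of $N$ in $\mathbb C^k$, and the same formulas, with the dot product extended bilinearly, define complex differentiable maps on a ball in $C^1(S,\mathbb C^k)$.

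The quantities $A(v)$, $\pi(v)$, $d(\pi(v))$ and $|d(\pi(v))|^2$ are smooth pointwise functions of $(v,dv)$, and $(v,dv)$ stays in a fixed compact set for $v\in U$. Hence there is $L\ge1$ such that, for all $v\in U$ and $h,h'\in X$,
\begin{equation}\label{bounds}
\|DA(v)h\|_{L^2}\le L\|h\|,\qquad \|D\pi(v)h\|\le L\|h\|,\qquad |D^2F(v)(h,h')|\le L\|h\|\,\|h'\|.
\end{equation}

Let $u\in U$ take values in $N$. Then $(1-\Delta)W(u)=-\tau(u)$, so $W(u)$ is the field $w$ of \eqref{competitor}. In particular $w\in X$, and $w=0$ exactly when $u$ is harmonic. We claim that
\begin{equation}\label{first}
DF(u)h=2\langle W(u),h\rangle\qquad\text{for all }h\in X.
\end{equation}
If $u$ is smooth, applying $\Delta$ to $u=\pi(u)$ gives $\tau(u)=D\pi(u)\Delta u$. As $D\pi(u)$ is symmetric,
\[
DF(u)h=2\int_S du\cdot d\bigl(D\pi(u)h\bigr)=-2\int_S\tau(u)\cdot h=2\langle W(u),h\rangle .
\]
In general, approximate $u$ in $C^1$ by maps $\pi(v_j)$ with $v_j$ smooth. This proves \eqref{first}. Since $U$ is convex, Taylor's formula and \eqref{bounds} now give
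\begin{equation}\label{taylor}
\bigl|F(v)-F(u)-2\langle W(u),v-u\rangle\bigr|\le L\|v-u\|^2\qquad\text{for all }v\in U.
\end{equation}

From now on $u\in C^1(S,N)$ satisfies $\|u-u_0\|_{C^1}<\delta$, and $w=W(u)$. We decrease $\delta$ finitely many times. Since $W$ is continuous and $W(u_0)=0$, we may assume that $\|w\|\le1$ and that $u-sw\in U$ for $0\le s\le1$.

\section{The competitor}

\begin{proposition}\label{gain}
For $t=1/(2nL^2)$, the map $\hat u$ in \eqref{competitor} belongs to $W^{1,2}(B,N)$, equals $u$ on $S$, and satisfies
\[
\Dir(\hat u)\le\Dir(\tilde u)-\frac{t}{2n^2}\,\|w\|^2 .
\]
\end{proposition}

\begin{proof}
The map $\hat u$ takes values in $N$, equals $u$ at $r=1$, and is $C^1$ away from the origin with $|d\hat u|\le C/r$. As $n\ge3$, it lies in $W^{1,2}$. By \eqref{taylor},
\[
F(u-sw)-F(u)\le(-2s+Ls^2)\|w\|^2\le-s\|w\|^2\qquad\text{for }0\le s\le t .
\]
By \eqref{bounds}, $\int_S|\partial_r\hat u(r\theta)|^2\,d\theta\le L^2t^2\|w\|^2$. In polar coordinates, therefore,
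\begin{align*}
\Dir(\hat u)-\Dir(\tilde u)
&=\int_0^1\bigl[F(u-t(1-r)w)-F(u)\bigr]r^{n-3}\,dr+\int_0^1\!\!\int_S|\partial_r\hat u|^2\,d\theta\;r^{n-1}\,dr\\
&\le\Bigl(-\frac{t}{(n-1)(n-2)}+\frac{L^2t^2}{n}\Bigr)\|w\|^2\le-\frac{t}{2n^2}\|w\|^2.\qedhere
\end{align*}
\end{proof}

\section{The gradient inequality}

\begin{proposition}\label{gradient}
There are $C>0$ and $\gamma\in[0,1)$ such that $|F(u)|^{1+\gamma}\le C\|w\|^2$ if $\delta$ is small.
\end{proposition}

\begin{proof}
Let $V\subset X$ be the finite-dimensional space spanned by the $\R^k$-valued eigenfunctions of $-\Delta$ with eigenvalue below $4L^2$, equipped with the norm $\|\cdot\|$. Let $P$ be the orthogonal projection onto $V$, which is the same in $L^2$ and in $W^{1,2}$, and let $Q=I-P$. Both are bounded on $X$. Expanding in spherical harmonics gives $\|QGh\|\le\frac1{2L}\|h\|_{L^2}$. So by \eqref{bounds} the map $QGA$ is $\frac12$-Lipschitz on $U$ for $\|\cdot\|$. Consequently the analytic map
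\[
\Phi(v)=P(v-u_0)+QW(v)=v-QGA(v)-Pu_0
\]
satisfies $\Phi(u_0)=0$ and
\begin{equation}\label{lip}
\|v-v'\|\le2\|\Phi(v)-\Phi(v')\|\qquad\text{for all }v,v'\in U.
\end{equation}
By \eqref{lip}, $D\Phi(u_0)$ is injective. By (B), $I-D\Phi(u_0)=QG\,DA(u_0)$ is compact on $X$. So (C) gives a local inverse of $\Phi$. Its restriction to a neighbourhood of $0$ in $V$ is an analytic map $\Psi$ into $U$ with
\[
\Psi(0)=u_0,\qquad \Phi(\Psi(\xi))=\xi .
\]
By \eqref{lip}, $\Psi$ is $2$-Lipschitz for $\|\cdot\|$. The function $f=F\circ\Psi$ is analytic near $0\in V$, and $f(0)=0$. Let $\gamma$ be its exponent in (A).

Put $\xi=P(u-u_0)$ and $z=\Psi(\xi)$, which is defined if $\delta$ is small. Then $\Phi(u)-\Phi(z)=Qw$, so
\begin{equation}\label{close}
\|u-z\|\le2\|w\|.
\end{equation}
Hence \eqref{taylor} with $v=z$ gives
\[
|F(u)-f(\xi)|\le8L\|w\|^2 .
\]
By \eqref{bounds}, \eqref{first} and \eqref{close}, we have $|DF(z)h|\le(2\|w\|+L\|u-z\|)\|h\|\le4L\|w\|\,\|h\|$ for all $h\in X$. The chain rule then gives
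\[
|\nabla f(\xi)|\le 8L\|w\|.
\]
Using (A) and $\|w\|\le1$, we conclude that
\[
|F(u)|^{1+\gamma}\le2|f(\xi)|^{1+\gamma}+2\bigl(8L\|w\|^2\bigr)^{1+\gamma}\le C\|w\|^2.\qedhere
\]
\end{proof}

Since $F(u)=(n-2)\bigl(\Dir(\tilde u)-\Dir(\tilde u_0)\bigr)$, Propositions~\ref{gain} and~\ref{gradient} prove \eqref{epi}. Only the last sentence of Theorem~\ref{main} remains.

\section{The integrable case}\label{sec:int}

\begin{lemma}\label{zeros}
Let $g$ be an analytic map from a neighbourhood of $0$ in a Euclidean space to a Hilbert space, with $g(0)=0$. Suppose that for every $a\in K=\ker Dg(0)$ there are zeros $\xi_s$ of $g$ with $\xi_s/s\to a$ as $s\downarrow0$. Then every $\xi$ near $0$ lies within distance $C\|g(\xi)\|$ of a zero of $g$.
\end{lemma}

\begin{proof}
Let $R$ be the range of $Dg(0)$, and let $P_K$ and $P_R$ be the orthogonal projections onto $K$ and $R$. The map $\xi\mapsto(P_K\xi,P_Rg(\xi))\in K\times R$ has bijective differential at $0$, so it has an analytic local inverse $\chi$. If $\xi=\chi(a,b)$, then $|\xi-\chi(a,0)|\le C\|b\|\le C\|g(\xi)\|$. It therefore suffices to show that $g(\chi(\cdot,0))$ vanishes near $0\in K$.

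If it does not, let $q$ be the lowest nonzero homogeneous term of its Taylor series, of degree $m$, and choose $a\in K$ with $q(a)\neq0$. The corresponding zeros have the form $\xi_s=\chi(sa+o(s),0)$. Thus $0=g(\xi_s)=s^mq(a)+o(s^m)$, a contradiction.
\end{proof}

\begin{proposition}\label{integrable}
If the kernel of the second variation is integrable, then $|F(u)|\le C\|w\|^2$ if $\delta$ is small.
\end{proposition}

\begin{proof}
Let $H(v)=(W(v),\,v-\pi(v))\in W^{1,2}\times W^{1,2}$. The zeros of $H$ are exactly the $N$-valued harmonic maps in $U$. By \eqref{bounds} and $\|Gh\|\le\|h\|_{L^2}$, the map $H$ is Lipschitz for $\|\cdot\|$. Let $g=H\circ\Psi$, an analytic map near $0\in V$ with $g(0)=0$. Since $H(u)=(w,0)$, estimate \eqref{close} gives
\begin{equation}\label{gsmall}
\|g(P(u-u_0))\|\le C\|w\|.
\end{equation}

We check the hypothesis of Lemma~\ref{zeros}. Let $a\in\ker Dg(0)$ and $\phi=D\Psi(0)a$. Applying $P$ to $\Phi(\Psi(\xi))=\xi$ gives $P(\Psi(\xi)-u_0)=\xi$, so $P\phi=a$. The equation $DH(u_0)\phi=0$ says that
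\[
DW(u_0)\phi=0,\qquad \phi=D\pi(u_0)\phi .
\]
The first equation is the linear elliptic system $(1-\Delta)\phi=DA(u_0)\phi$, so $\phi$ is smooth. The second says that $\phi$ is a section of $u_0^*TN$. Differentiating \eqref{first} along the curve $\pi(u_0+s\phi)$ at $s=0$ gives $D^2F(u_0)(\phi,\cdot)=0$. So $\phi$ is a Jacobi field. Let $u_s$ be the harmonic maps provided by integrability. By \eqref{gsmall} applied to $u_s$, the points $\xi_s=P(u_s-u_0)$ are zeros of $g$ for small $s$. Moreover $\xi_s/s\to P\phi=a$, as required.

By Lemma~\ref{zeros} and \eqref{gsmall}, $g$ has a zero $\xi'$ within distance $C\|w\|$ of $P(u-u_0)$. Then $u'=\Psi(\xi')$ is a harmonic map into $N$. By \eqref{close} and the Lipschitz bound for $\Psi$, we have $\|u-u'\|\le C\|w\|$. If $\delta$ is small then so is $\xi'$, so $u'$ is close enough to $u_0$ in $C^1$ for Proposition~\ref{gradient} to apply to it. As $W(u')=0$, this gives $F(u')=0$. Finally, \eqref{taylor} with base point $u'$ gives
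\[
|F(u)|\le L\|u-u'\|^2\le C\|w\|^2.\qedhere
\]
\end{proof}

Propositions~\ref{gain} and~\ref{integrable} give \eqref{epi} with $\gamma=0$. This completes the proof of Theorem~\ref{main}.

\end{document}
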